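\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\tO}{\widetilde{\mathcal O}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sing}{Sing}

\theoremstyle{definition}
\newtheorem{sit}{}[section]
\newtheorem{example}[sit]{Example}
\newtheorem{remark}[sit]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[sit]{Lemma}
\newtheorem{proposition}[sit]{Proposition}
\newtheorem{theorem}[sit]{Theorem}

\begin{document}
\title[Free Discriminants]{A Direct Proof of the Freeness Criterion for
Discriminants of Versal Morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

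\begin{abstract}
We give a short proof of the theorem of Buchweitz, Ebeling and Graf von
Bothmer that tells when the discriminant of a versal morphism is a free
divisor, and when the endomorphism ring of its Jacobi ideal is its
normalization. Both parts come from pairing the relative $T^1$ with the
differential of the equation of the discriminant. The proof needs neither
the theory of isolated complete intersection singularities nor the criteria
of Saito and Serre.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section*{Introduction}

For a versal deformation of an isolated complete intersection singularity,
a vector field on the base lifts to the total space exactly when it is
tangent to the discriminant, and these vector fields form a free module.
The discriminant is thus a \emph{free divisor} in the sense of K.~Saito
\cite{Sa}; see Looijenga \cite[6.D]{Lo}. Results of the same kind were
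obtained for space curves (van Straten \cite{vS}) and for nonlinear sections
of free divisors (Damon \cite{Da}).

Buchweitz, Ebeling and Graf von Bothmer found a criterion that applies to any
versal morphism $f\colon X\to S$ with smooth base \cite[Theorem~2.5]{BEG}.
Suppose that the liftable vector fields form a free module. If $f(\Sing X)$
has codimension at least $2$, the discriminant is a free divisor. If it has
codimension at least $3$, the endomorphism ring of $f_*T^1_{X/S}$ normalizes
the discriminant and the critical locus. They apply this to finite flat maps,
to curves and to Gorenstein surfaces.

Their proof, the only one of the full statement known to us, starts from the
structure theory for complete intersections, quoted from
\cite[2.8, 4.7, 6.D]{Lo}. When $X$ is smooth, that theory shows that the
critical locus is determinantal, Cohen--Macaulay, normal and birational to the
discriminant, and that $T^1_{X/S}$ is the Jacobi ideal of the latter. Saito's
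freeness criterion and Serre's normality criterion then lead to the general
case.

Here we prove the whole theorem without these results. There are three steps.
\begin{itemize}
\item Differentiating the versality condition once shows that, away from
$\Sing X$ and from a set whose image has codimension at least $4$, the
critical locus $C$ is a manifold and $T^1_{X/S}$ is a line bundle on it.
\item The differential of a reduced equation of the discriminant embeds this
line bundle into $\cO_C$. We compose the embedding with the Kodaira--Spencer
map. The \emph{kernel} of the composite shows that liftable and logarithmic
vector fields agree. Its \emph{image} shows that the Jacobi ideal is an ideal
of $f_*\cO_C$, and this already forces $C$ to be the normalization.
\item Since the liftable vector fields form a free module, both conclusions
extend across the set that was removed.
\end{itemize}

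The ingredients have classical origins. The first step is the case of $1$-jets
in Mather's theorem that infinitesimal stability implies transversality
\cite{Ma}. That the image of $df$ at a general critical point is the tangent
hyperplane of the discriminant is well known; see Teissier \cite{Te} and
\cite[4.C]{Lo}. The pairing with the differential of the equation is a device
from the study of images and discriminants of maps by Mond \cite{Mo} and
Damon--Mond \cite{DM}. The idea of comparing liftable and logarithmic vector
fields at general points of the discriminant is common to
\cite{Lo,vS,Da,BEG}. Our contribution is the observation that one
kernel-and-image computation yields all that the theorem requires, so that the
structure theory can be bypassed.

The paper has three sections. Section~1 fixes notation and collects general
facts. Section~2 carries out the first two steps, and Section~3 contains the
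theorem and the last step.

\section{Background on Versal Morphisms and Discriminants}

Throughout, $S$ is an open subset of $\CC^n$ or the germ $(\CC^n,0)$, with
coordinates $s_1,\dots,s_n$, and $\Theta$ denotes a sheaf of vector fields.
The empty set has infinite codimension. The normalization of a complex space
is that of its reduction.

\begin{sit}\label{log}
Let $D\subset S$ be a reduced hypersurface with reduced equation $h$. The map
\[
\Theta_S\longrightarrow\cO_D,\qquad \eta\longmapsto\eta(h)|_D,
\]
has as kernel the sheaf $\Der(-\log D)$ of \emph{logarithmic vector fields},
and as image the \emph{Jacobi ideal} $\cJ$, whose zero set is $\Sing D$. One
calls $D$ a \emph{free divisor} if $\Der(-\log D)$ is locally free. We write
$\tO_D$ for the normalization of $\cO_D$, a coherent $\cO_S$-module.
\end{sit}

\begin{sit}\label{T1}
For a morphism $f\colon X\to S$, the first tangent cohomology
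$\cT=\cT^1_{X/S}$ is a coherent $\cO_X$-module that sits in an exact sequence
\[
\Theta_X\xrightarrow{\ df\ }f^*\Theta_S\longrightarrow\cT
\longrightarrow\cT^1_X;
\]
see \cite[Section~2]{BP}. The last term vanishes at smooth points of $X$, so
that $\cT=\coker df$ there. Put $\cM=f_*\cT$. The
\emph{Kodaira--Spencer map} $\kappa\colon\Theta_S\to\cM$ sends $\eta$ to the
class of $\eta\circ f$. Its kernel $\cL$ is the module of \emph{liftable}
vector fields.

The \emph{critical locus} $C\subseteq X$ is the subspace defined by the zeroth
Fitting ideal of $\cT$. As a set it is the support of $\cT$.
\end{sit}

\begin{sit}\label{versal}
A morphism of germs $f\colon X\to S$ is \emph{versal} if it is flat and is a
formally versal deformation of its special fibre $X_0$. Apart from flatness,
we use only the standard consequence that $\kappa$ \emph{is surjective}
\cite{Fl}.

We recall why this holds. Let $F_i=T^1_{X/S}(\cO_X/(s_1,\dots,s_i))$, a finite
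$\cO_X$-module, and let $\kappa_i\colon\Theta_S\to F_i$ be induced by
$\kappa=\kappa_0$. Then $\kappa_n$ maps onto $F_n=T^1_{X_0}$, since every
first order deformation of $X_0$ is induced from $f$. By flatness and the long
exact cohomology sequence, $F_{i-1}/s_iF_{i-1}$ embeds into $F_i$. So if
$\kappa_i$ is onto, then $F_{i-1}=\kappa_{i-1}(\Theta_S)+s_iF_{i-1}$, and
$\kappa_{i-1}$ is onto by the Weierstrass finiteness theorem and Nakayama's
lemma.
\end{sit}

\begin{sit}\label{rep}
For versal $f$, the module $T^1_{X/S}$ is thus finite over $\cO_S$, and so the
germ $C$ is finite over $S$. We may therefore choose arbitrarily small
representatives, with no point of $C$ over $0$ other than the base point, such
that
\[
f\text{ is flat},\qquad f|_C\text{ is finite},\qquad
\kappa\colon\Theta_S\to\cM\text{ is a surjection of coherent sheaves}.
\]
These three properties persist for $f^{-1}(U)\to U$ when $U\subseteq S$ is
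open. Finiteness gives $\cM_s=\bigoplus_{x\in C\cap f^{-1}(s)}\cT_x$.

The \emph{discriminant} of $f$ is the subspace of $S$ defined by the zeroth
Fitting ideal of $\cM$. We write $D=f(C)$ for its reduction. If $\cL$ is free
of rank $n$, the discriminant is defined by the determinant $\Delta$ of the
inclusion $\cL\subseteq\Theta_S$.
\end{sit}

\begin{sit}\label{sing}
Assume that $f(\Sing X)$ has no interior point. Near a point $x\notin C$ the
coordinate vector fields lift, and the flows of the lifts identify $(X,x)$ with
the product of the fibre and $(S,f(x))$. By the assumption, the fibre is then
smooth at $x$. Hence $C$ is exactly the set where $f$ is not smooth. In
particular $\Sing X\subseteq C$, and $f(\Sing X)$ is analytic.
\end{sit}

\begin{sit}\label{tools}
Two textbook facts will be used for an analytic subset $B\subset S$.
\begin{enumerate}
\item If $\codim B\ge2$, holomorphic functions on $S\setminus B$ extend to $S$.
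This is Riemann's second extension theorem \cite[Chapter~7]{GR}.
\item If $N$ is a finite $\cO_{S,0}$-module with support in $B$, then
$\Ext^i(N,\cO_{S,0})=0$ for $i<\codim B$; see \cite[Theorem~17.1]{Mat}.
\end{enumerate}
\end{sit}

\section{The Smooth Part of the Total Space}

\emph{In this section $f\colon X\to S$ has the three properties listed in
\ref{rep}.}

\begin{lemma}\label{local}
Let $x$ be a smooth point of $X$ at which $df$ has rank $n-c$, with $c\ge1$.
\begin{enumerate}
\item If $c=1$, then near $x$ the space $C$ is a manifold of dimension $n-1$
and $\cT$ is an invertible $\cO_C$-module.
\item If $c\ge2$, then the points near $x$ at which $df$ has rank $n-c$ form a
manifold of dimension at most $n-4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose coordinates centred at $x$ and $f(x)$ in which
\[
f(u,y)=(u,g(u,y)),\qquad u\in\CC^{n-c},\quad y\in\CC^k,\quad
g=(g_1,\dots,g_c),\quad dg(0)=0.
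\]
Flatness gives $\dim_xX\ge n$, that is, $k\ge c$. Near $x$ the sheaf $\cT$ is
the cokernel of the $(c\times k)$-matrix $G=(\partial g_a/\partial y_b)$, and
$df$ has rank $n-c$ precisely where $G=0$.

We claim that the $ck$ entries of $G$ have independent differentials at $0$.
Let $e_1,\dots,e_c$ be the standard basis of $\CC^c$, and fix $i\le c$ and
$j\le k$. As $\Theta_{S,f(x)}$ maps onto $\cT_x$, there are germs of vector
fields $\xi$ on $X$ and $\eta=(\eta',\eta'')$ on $S$ with
$(0,y_je_i)=df(\xi)+\eta\circ f$. The last $c$ components read
\[
y_je_i=\xi(g)+\eta''(u,g).
\]
Apply $\partial/\partial y_b$ and evaluate at $0$. Every term that contains a
first derivative of $g$ vanishes, and what remains in the $a$-th component is
\[
\delta_{ia}\delta_{jb}=\xi\Bigl(\frac{\partial g_a}{\partial y_b}\Bigr)(0).
\]
As $i$ and $j$ vary, the vectors $\xi(0)$ are thus dual to the differentials of
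the entries of $G$. This proves the claim.

The entries of $G$ therefore generate the ideal of a manifold of dimension
\[
(n-c+k)-ck=n-1-(c-1)(k+1).
\]
For $c=1$ this manifold is $C$, and $\cT\cong\coker G=\cO_C$. For
$k\ge c\ge2$ its dimension is at most $n-4$.
\end{proof}

The next result is the heart of the proof.

\begin{proposition}\label{key}
Suppose that $X$ is smooth and that $df$ has rank at least $n-1$ everywhere.
Then $D$ is a hypersurface, possibly empty, $f|_C\colon C\to D$ is its
normalization, and
\[
\cL=\Der(-\log D),\qquad \tO_D\,\cJ=\cJ.
\]
\end{proposition}

\begin{proof}
By \ref{local}(1), $C$ is a manifold of dimension $n-1$. It is finite over $S$,
so $D$ is a hypersurface and $\cO_D\subseteq f_*\cO_C$. The assertions are
local on $S$, and we may assume that $D$ has a reduced equation $h$. Consider
the pairing with $dh$,
\[
f^*\Theta_S\longrightarrow\cO_C,\qquad
\sum_i v_i\frac{\partial}{\partial s_i}\longmapsto
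\sum_i v_i\cdot\Bigl(\frac{\partial h}{\partial s_i}\circ f\Bigr)\Big|_C .
\]
By the rank theorem, the finite map $f|_C$ is an immersion at a dense set of
points $x\in C$. At such a point $df_x(T_xC)$ has dimension $n-1$, and so it is
the whole image of $df_x$. It is annihilated by $dh$, because $h\circ f$
vanishes on $C$. By continuity the pairing vanishes on $df(\Theta_X)$. It thus
induces a homomorphism $\rho\colon\cT\to\cO_C$ with image $\cJ\cO_C$.

Now $\rho$ is a map of line bundles on the manifold $C$. Its zero set
$C\cap f^{-1}(\Sing D)$ has dimension at most $n-2$, so $\rho$ is injective as
a map of sheaves. In
\[
\Theta_S\xrightarrow{\ \kappa\ }f_*\cT\xrightarrow{\ f_*\rho\ }f_*\cO_C
\]
the first map is therefore surjective and the second injective. Hence the
composite has kernel $\cL$ and image $\cJ\cdot f_*\cO_C$. But the composite is
$\eta\mapsto\eta(h)|_D$, and comparison with \ref{log} gives
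\[
\cL=\Der(-\log D),\qquad \cJ\cdot f_*\cO_C=\cJ .
\]
At a smooth point of $D$ we have $\cJ=\cO_D$, and the second equation says that
$f_*\cO_C=\cO_D$. So $C\to D$ is an isomorphism over the smooth part of $D$,
whose preimage is dense in $C$. Being a finite map from a manifold, it is the
normalization, and $f_*\cO_C=\tO_D$.
\end{proof}

\begin{example}
For $f(u,y)=(u,y^3+uy)$, the curve $C$ has coordinate $y$ and maps to $S$ by
$y\mapsto(-3y^2,-2y^3)$. The partial derivatives of $h=4s_1^3+27s_2^2$ restrict
to $108y^4$ and $-108y^3$. The ideal that they generate in
$\cO_D=\CC\{y^2,y^3\}$ is $y^3\CC\{y\}$, which is indeed an ideal of $\cO_C$.
\end{example}

\section{Freeness and Normalization of the Discriminant}

We can now prove \cite[Theorem~2.5]{BEG}.

\begin{theorem}[Buchweitz--Ebeling--Graf von Bothmer]\label{main}
Let $f\colon X\to S$ be a versal morphism of complex analytic germs with smooth
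base, and assume that its module $\cL$ of liftable vector fields is free.
\begin{enumerate}
\item If $\codim_Sf(\Sing X)\ge2$, then the discriminant of $f$ is reduced and
is a free divisor $D$. Moreover $\cL=\Der(-\log D)$, and
$f_*T^1_{X/S}\cong\cJ$ as $\cO_S$-modules.
\item If $\codim_Sf(\Sing X)\ge3$ and $f$ is not smooth, then
$\End_{\cO_S}(f_*T^1_{X/S})$ is the normalization of $D$ and of the critical
locus $C$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take representatives as in \ref{rep} on which $\cL$ is free and the bound on
the codimension holds. Let $A$ be the union of $\Sing X$ and the set of points
at which $\cT$ needs at least two generators. By \ref{sing} it is an analytic
subset of $C$, so $B=f(A)\subseteq D$ is analytic. A smooth point of $X$ lies
in $A$ exactly when $df$ has rank at most $n-2$ there. Hence \ref{local}(2)
gives
\[
\codim_SB\ge\min\{4,\ \codim_Sf(\Sing X)\},
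\]
and \ref{key} applies over $S\setminus B$.

(1) The support $D$ of $\cM=\Theta_S/\cL$ is nowhere dense by \ref{key}. So
$\cL$ has rank $n$, and $D$ is the zero set of $\Delta$. It is thus a
hypersurface, possibly empty, and $D\setminus B$ is dense in it. After
shrinking $S$, let $h$ be a reduced equation of $D$.

If $\eta$ is liftable, then $\eta(h)$ vanishes on $D\setminus B$ by \ref{key},
and hence on $D$. Conversely, if $\eta$ is logarithmic, then by \ref{key} its
coefficients with respect to a basis of $\cL$ are holomorphic outside $B$. They
extend across $B$ by \ref{tools}(1). Thus $\cL=\Der(-\log D)$. It follows that
$D$ is a free divisor and, by \ref{log}, that $\cM\cong\cJ$.

At a smooth point of $D$, complete $h$ to coordinates $h,t_2,\dots,t_n$. Then
$h\partial_h,\partial_{t_2},\dots,\partial_{t_n}$ is a basis of $\cL$, with
determinant $h$. So $\Delta$ vanishes to first order along each component of
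$D$, and the discriminant is reduced.

(2) Now $\codim_SB\ge3$. We first work with stalks at $0$. By \ref{key}, the
finite $\cO_S$-module $N=\tO_D\cJ/\cJ$ has support in $B$. The free resolution
$0\to\cL\to\Theta_S\to\cJ\to0$ yields an exact sequence
\[
\Ext^1_{\cO_S}(N,\Theta_S)\longrightarrow\Ext^1_{\cO_S}(N,\cJ)
\longrightarrow\Ext^2_{\cO_S}(N,\cL),
\]
whose outer terms vanish by \ref{tools}(2). The extension
$0\to\cJ\to\tO_D\cJ\to N\to0$ therefore splits, and $N$ embeds into $\tO_D$. As
$B$ is nowhere dense in $D$, no nonzero element of $\tO_D$ has support in $B$.
Hence $N=0$, which means that $\tO_D\subseteq\End_{\cO_S}(\cJ)$.

Conversely, $\cJ$ contains a non-zero-divisor of $\cO_D$, since $\Sing D$ is
nowhere dense in $D$. So every endomorphism of $\cJ$ is multiplication by an
element of the total ring of fractions of $\cO_D$, and this element is integral
over $\cO_D$ by the Cayley--Hamilton theorem. Altogether,
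\[
\End_{\cO_S}(\cM)\cong\End_{\cO_S}(\cJ)=\tO_D .
\]

It remains to see that $C$ has the same normalization as $D$. If $f^{-1}(B)$
contained a neighbourhood in $C$ of some point $x\in C$, then $\cT_x$ would be
a nonzero direct summand of $\cM_{f(x)}\cong\cJ_{f(x)}\subseteq\cO_{D,f(x)}$
with support in $B$, which is again impossible. So $C\setminus f^{-1}(B)$ is
dense in $C$. By \ref{key}, the finite map $C_{\mathrm{red}}\to D$ is then
bimeromorphic, and it induces an isomorphism of normalizations.
\end{proof}

\begin{remark}
The natural homomorphism $\cO_C\to\End_{\cO_S}(\cM)$ is the normalization map
under these identifications. This can be checked over the dense set
$D\setminus B$, where it holds because $\rho$ is $\cO_C$-linear.
\end{remark}

\begin{remark}
The proof does not identify the singularities of the general singular fibre. It
needs no separate argument that $f|_C$ is generically injective, and no
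information on the depth of $\cO_C$ or of $\End_{\cO_S}(\cM)$. Of the smooth
points of corank at least $2$, where the determinantal structure of $C$ would
matter, only the dimension is used. The freeness of $\cL$ is a hypothesis here,
as it is in \cite[Theorem~2.5]{BEG}. For its verification in particular
families we refer to Sections~3 and~4 of that paper.
\end{remark}

\end{document}
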